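\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ob}{Observation}
\newcommand{\Pow}{\mathcal P}
\newcommand{\DPow}{\overrightarrow{\mathcal P}}
\newcommand{\Enh}{\mathcal E}
\newcommand{\Com}{\mathcal K}
\newcommand{\e}{\mathbf e}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf On the recognition of power graphs and commuting graphs of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One can decide whether a graph with $n$ vertices is the power graph of a finite group in time $2^{O(\log^3n)}$, by listing all groups of order $n$. We show that this exhaustive search is essentially optimal: under the Exponential Time Hypothesis, the problem requires time $2^{\Omega(\log^3n/\log\log n)}$. The same bound is proved for power digraphs, enhanced power graphs and commuting graphs. For commuting graphs it holds even on chordal inputs, so the hypothesis refutes the chordal case of a conjecture of Arvind, Cameron, Ma and Maslova. As an application, under the same hypothesis the four recognition problems are neither in P nor NP-complete.
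\end{abstract}

\section{Introduction}

Throughout, groups, graphs and vector spaces are finite, graphs are simple, and logarithms have base $2$. The identity of a group is written $1$, and $N[x]$ is the closed neighborhood of a vertex $x$. A graph is {\em chordal} if it has no induced cycle of length at least four.

Four structures on the elements of a group $G$ will concern us. The {\em power digraph} $\DPow_G$, due to Kelarev and Quinn \cite{KQ}, has an arc from $x$ to $y\ne x$ when $y\in\gen x$. Its underlying graph is the {\em power graph} $\Pow_G$ of Chakrabarty, Ghosh and Sen \cite{CGS}. Two distinct elements are adjacent in the {\em enhanced power graph} $\Enh_G$ when they lie in a common cyclic subgroup \cite{AAC}, and in the {\em commuting graph} $\Com_G$ when they commute. The last graph goes back to Brauer and Fowler \cite{BF}. Surveys are given in \cite{AKC,Cam22}.

Feng, Ma and Wang \cite{FMW} described the structure of $\Pow_G$: it is obtained from the comparability graph of the poset of cyclic subgroups by replacing each subgroup $C$ with a clique of size $\varphi(|C|)$. Cameron \cite{Cam10} had shown that $\Pow_G$ determines $\DPow_G$ up to isomorphism, and this reconstruction is now known to take polynomial time \cite{BP,DGK}. These results start from a graph which is known to come from a group. The converse question, which graphs do come from groups, is the {\em recognition problem}. There is one such problem for each of the four structures.

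Giudici and Kuzma \cite{GK} studied which graphs are commuting graphs of semigroups and of groups. Arvind and Cameron \cite{AC} asked for efficient algorithms in the case of groups. Arvind, Cameron, Ma and Maslova \cite{ACMM} gave a polynomial algorithm for extraspecial groups of odd order. For arbitrary groups they obtained the running time $2^{O(\log^3n)}$, by listing the groups of order $n$ and applying Babai's isomorphism test \cite{Bab,Hel} to each. They asked whether polynomial time suffices when the input is perfect, chordal or a cograph \cite[Question 3]{ACMM}, and conjectured that it does in the last two cases. Das, Dey and Ghosh \cite{DDG} observed that the general algorithm also applies to the three kinds of power graph, and they recognized the power graphs of abelian groups and of some nilpotent groups in polynomial time. To our knowledge, no superpolynomial lower bound, even a conditional one, was known for any of the four problems.

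The problems lie in NP, so such a bound can hardly be unconditional. We use the {\em Exponential Time Hypothesis} (ETH) \cite{IP}, which states that for some $\delta>0$ the satisfiability of $3$-CNF formulas in $k$ variables cannot be decided in time $O(2^{\delta k})$. Our proof borrows three ideas. The passage from bilinear maps to groups of class two is classical \cite{Baer}. Routing networks were used to give constraint systems a regular shape by Polishchuk and Spielman \cite{PS}. Families of subgroups with prescribed intersection sizes occur in information theory \cite{CY}, where related representability problems, with no bound on the size, are undecidable \cite{KY}.

Our main result is that, under ETH, each of the four recognition problems requires time
$$
2^{\Omega(\log^3n/\log\log n)}.
$$
This matches the upper bound up to the factor $\log\log n$ in the exponent. For commuting graphs it holds on chordal, and hence on perfect, inputs. In Section $2$, we attach graphs to certain families of subspaces, called patterns, and give a sufficient condition and a necessary condition for these graphs to come from groups. In Section $3$, we encode the $3$-colorability of a graph with $q$ edges in a pattern of dimension $O((q\log q)^{1/3})$ for which the two conditions coincide, and deduce the lower bound (Theorems~\ref{reduction} and~\ref{main}).

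\section{Patterns and their graphs}

Subsection $2.1$ introduces patterns, together with a strong and a weak way in which a pattern may be realized. Subsection $2.2$ turns a pattern into candidates for a power digraph, a power graph and an enhanced power graph, and Subsection $2.3$ turns it into a candidate for a commuting graph. Unless another field is named, vector spaces are over $F=\mathbb F_3$. A {\em line} is a subspace of dimension one.

\subsection{Patterns}

\begin{definition}
Let $A$ and $B$ be vector spaces. A {\em pattern} on $A$ with values in $B$ is a map $\kappa$ from $A$ to the set of subspaces of $B$ such that $\kappa(0)=B$ and $\kappa(-a)=\kappa(a)$ for all $a$. Its {\em blocks} are the sets
$$
A_b=\{a\in A\mid b\in\kappa(a)\},\qquad b\in B.
$$

(i) $\kappa$ is {\em proper} if $\dim A\ge2$ and $\kappa(a)$ has codimension at least $2$ for every $a\ne0$.

(ii) $\kappa$ is {\em bilinear} if there is a bilinear map $T$ from $A\times B$ to some vector space such that $\kappa(a)=\{b\mid T(a,b)=0\}$ for all $a$.

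(iii) $\kappa$ is {\em group-like} if there is a group operation on the set $A$ for which every block is a subgroup.

Two patterns $\kappa,\kappa'$ on $A$ with values in $B$ are {\em equivalent} if there is a permutation $\pi$ of the set $A$ with $\kappa(a)=\kappa'(\pi(a))$ for all $a$.
\end{definition}

The permutation $\pi$ need not be linear, and the operation in (iii) need not be commutative. If $\kappa_1,\kappa_2$ are patterns on $A$ with values in $B_1,B_2$, their {\em sum} is the pattern $a\mapsto\kappa_1(a)\oplus\kappa_2(a)$ with values in $B_1\oplus B_2$.

\begin{ob}\label{basic}
(i) A sum of bilinear patterns is bilinear, and a block of a summand is a block of the sum.

(ii) If $\kappa$ is proper and equivalent to $\kappa'$, then $\kappa'$ is proper, and $\pi$ can be chosen so that $\pi(-a)=-\pi(a)$ for all $a$. Indeed, both patterns take the value $B$ only at $0$, and they take any other value on the same number of pairs $\{a,-a\}$.
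\end{ob}

\begin{lemma}\label{compress}
For every bilinear map $T$ defined on $A\times B$, there is a bilinear map from $A\times B$ to $F^{\dim A+\dim B}$ with the same zeros.
\end{lemma}
\begin{proof}
A uniformly random linear map from the target of $T$ to $F^{\dim A+\dim B}$ kills a given nonzero vector with probability $1/(|A||B|)$. Since $T$ takes fewer than $|A||B|$ nonzero values, some linear map kills none of them. Compose $T$ with this map.
\end{proof}

\subsection{Power graphs}

Let $\Delta$ be a bipartite graph with an ordered pair of parts $(\Omega,\Theta)$; isomorphisms of such graphs are required to preserve each part. Form the poset which consists of a least element, the vertices of $\Delta$ and the edges of $\Delta$, each edge lying above its two ends. We place one vertex {\em of type $1$} over the least element, one {\em of type $2$} over each member of $\Omega$, two {\em of type $3$} over each member of $\Theta$, and two {\em of type $6$} over each edge. Write $\bar x$ for the element of the poset under $x$.

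The digraph $\DPow(\Delta)$ has an arc from $x$ to $y\ne x$ when $\bar y\le\bar x$, and $\Pow(\Delta)$ is its underlying graph. In $\Enh(\Delta)$, distinct vertices $x,y$ are adjacent when $\bar x$ and $\bar y$ have a common upper bound.

For a group $G$ of exponent $6$, let $\Delta_G$ be the bipartite graph whose parts are the involutions and the subgroups of order $3$, an involution being adjacent to the subgroups that it centralizes. The poset of $\Delta_G$ is the poset of cyclic subgroups of $G$. Hence
\begin{equation}\label{six}
\DPow_G\cong\DPow(\Delta_G),\qquad \Pow_G\cong\Pow(\Delta_G),\qquad \Enh_G\cong\Enh(\Delta_G).
\end{equation}
The middle isomorphism is a case of the structure theorem of \cite{FMW}. We need a converse.

\begin{lemma}\label{types}
Suppose that $\Omega\neq\emptyset$, that every vertex of $\Omega$ has degree at least $2$ in $\Delta$, and that no vertex of $\Theta$ has degree $1$. Let $H$ be a group with $\DPow_H\cong\DPow(\Delta)$, $\Pow_H\cong\Pow(\Delta)$ or $\Enh_H\cong\Enh(\Delta)$. Then $H$ has exponent $6$ and $\Delta_H\cong\Delta$.
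\end{lemma}
\begin{proof}
The first hypothesis implies the second. We treat the second and third together, identifying $H$ with the vertex set. In both graphs $N[g]=N[g^{-1}]$ for every $g\in H$, and $N[g]=\gen g$ if $\gen g$ is a maximal cyclic subgroup.

The graph $\Delta$ has at least two edges and at least two vertices in each part. Vertices of the same type over different elements of the poset are nonadjacent. So only the vertex of type $1$ is adjacent to all others, and it is the identity.

Let $i$ have type $2$. A nonidentity neighbor of $i$ lies over an edge at $\bar i$ or over the other end of such an edge, and it is not adjacent to the vertices over a second edge at $\bar i$. Thus no other vertex has the closed neighborhood $N[i]$. It follows that $i=i^{-1}$ is an involution.

Let $x,x'$ be the two vertices over an edge. Then $N[x]=N[x']=\{1,i,z,z',x,x'\}$, where $i$ has type $2$ and $z,z'$ have type $3$. Let $g$ be any generator of a maximal cyclic subgroup containing $x$. Then $g\in N[x]\setminus\{1,i\}$. We claim that $g\notin\{z,z'\}$. In the power graph, $x$ is adjacent to the involution $i$, so $i\in\gen x\subseteq\gen g$; but $z,z'$ are not adjacent to $i$. In the enhanced power graph, $N[g]=\gen g$ is a clique; but $N[z]=N[z']$ contains two vertices of type $2$. This proves the claim. Therefore $N[x]$ is a cyclic group of order $6$ with generators $x,x'$, and $\{1,z,z'\}$ is its subgroup of order $3$.

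Finally, let $z,z'$ lie over an isolated vertex of $\Theta$. A generator $g$ of a maximal cyclic subgroup containing $z$ is $z$ or $z'$, so $\gen g=N[g]=\{1,z,z'\}$.

Hence the order of every element equals its type. The cyclic subgroups of orders $2$, $3$ and $6$ correspond to $\Omega$, $\Theta$ and the edges, with the correct inclusions.
\end{proof}

Let $\kappa$ be a proper pattern on $A$ with values in $B$. We define a bipartite graph $\Delta(\kappa)$. Put $Z=F^{\dim A+\dim B}$ and $\Omega=B\oplus Z$. The part $\Theta$ contains all pairs $(\gen a,C)$, where $\gen a$ is a line of $A$ and $C$ is a coset of $\kappa(a)$ in $B$. Such a pair is adjacent to $(b,z)\in\Omega$ when $b\in C$. There are at most $(|A|-1)|B|/2$ pairs, and we add isolated vertices to $\Theta$ until $|\Theta|=(|A||\Omega|-1)/2$.

Every vertex of $\Omega$ has degree $(|A|-1)/2$ and every pair has degree at least $|Z|$, so Lemma~\ref{types} applies to $\Delta(\kappa)$. The number of vertices of $\Pow(\Delta(\kappa))$ is
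\begin{equation}\label{count}
1+|\Omega|+(|A||\Omega|-1)+|\Omega|(|A|-1)=2|A|^2|B|^2.
\end{equation}

\begin{prop}\label{power}
Let $\kappa$ be a proper pattern and $\Delta=\Delta(\kappa)$.

{\rm(i)} If $\kappa$ is equivalent to a bilinear pattern, then there is a metabelian group $G$ of exponent $6$ with $\DPow_G\cong\DPow(\Delta)$, $\Pow_G\cong\Pow(\Delta)$ and $\Enh_G\cong\Enh(\Delta)$.

{\rm(ii)} If $\DPow_H\cong\DPow(\Delta)$, $\Pow_H\cong\Pow(\Delta)$ or $\Enh_H\cong\Enh(\Delta)$ for some group $H$, then $\kappa$ is group-like.
\end{prop}
\begin{proof}
(i) By Observation~\ref{basic}(ii), equivalent patterns give isomorphic bipartite graphs. By Lemma~\ref{compress} we may therefore assume that $\kappa$ is given by a bilinear map $T\colon A\times B\to Z$. Put $g_a(b,z)=(b,z+T(a,b))$. As $\kappa$ is proper, $a\mapsto g_a$ embeds $A$ in $\mathrm{GL}(\Omega)$. Let $G$ be the group of affine maps
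$$
w\longmapsto\pm g_a(w)+w_0\qquad(a\in A,\ w_0\in\Omega).
$$
The translations form an abelian normal subgroup with abelian quotient. The maps with the plus sign form a subgroup $P$ of index $2$ and order $|A||\Omega|$. It has exponent $3$, since $1+g_a+g_a^2=(g_a-1)^2=0$. So $G$ is metabelian of exponent $6$, and it has $|\Theta|$ subgroups of order $3$.

The involutions of $G$ are the maps $t_w\colon w'\mapsto2w-w'$ with $w\in\Omega$, and $gt_wg^{-1}=t_{g(w)}$. Thus $g$ commutes with $t_w$ exactly when it fixes $w$. A nontrivial translation fixes nothing. Choose a generator $a$ of each line of $A$. Every subgroup of order $3$ which does not consist of translations has a unique generator $w\mapsto g_a(w)+(b_0,z_0)$ with $a$ among the chosen vectors. This generator fixes $(b,z)$ if and only if $b_0=0$ and $T(a,b)=-z_0$. As $(b_0,z_0)$ varies, the nonempty fixed sets are therefore the sets $C\times Z$ with $C$ a coset of $\kappa(a)$, each occurring once. Hence $\Delta_G\cong\Delta$, and (\ref{six}) applies.

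(ii) By Lemma~\ref{types} we may identify $\Delta_H$ with $\Delta$. By (\ref{count}), a Sylow $3$-subgroup $P$ of $H$ has index $2$. So it is normal, and it consists of $1$ and the elements of order $3$. For $b\in B$, let $t_b$ be the involution $(b,0)\in\Omega$. The nonidentity elements of $C_P(t_0)$ are the generators of the subgroups $(\gen a,\kappa(a))\in\Theta$. Define a bijection $A\to C_P(t_0)$ by sending $0$ to $1$, and $a,-a$ to the two generators of $(\gen a,\kappa(a))$. It maps $A_b$ onto the subgroup $C_P(t_0)\cap C_P(t_b)$. Transporting the multiplication to $A$ shows that $\kappa$ is group-like.
\end{proof}

\subsection{Commuting graphs}

Let $\kappa$ again be a proper pattern, and put $Z'=F^{\dim A+\dim B}\oplus F^{2\dim A}$. The graph $\Com(\kappa)$ has the vertex set $A\times B\times Z'$, of size $|A|^4|B|^2$. The set $K=\{0\}\times B\times Z'$ is a clique, and for $a\ne0$ we put
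\begin{equation}\label{nbhd}
N[(a,b,z)]=\{(\lambda a,\lambda b+b',z')\mid\lambda\in F,\ b'\in\kappa(a),\ z'\in Z'\}.
\end{equation}
The right side is unchanged if $(a,b,z)$ is replaced by any of its members outside $K$. So this defines a graph, in which the set (\ref{nbhd}) is a clique.

\begin{prop}\label{commuting}
Let $\kappa$ be a proper pattern. Then $\Com(\kappa)$ is chordal, and the following hold.

{\rm(i)} If $\kappa$ is equivalent to a bilinear pattern, then $\Com(\kappa)$ is the commuting graph of a group of nilpotency class $2$ and exponent $3$.

{\rm(ii)} If $\Com(\kappa)$ is the commuting graph of some group, then $\kappa$ is group-like.
\end{prop}
\begin{proof}
A vertex whose neighborhood is a clique lies on no induced cycle of length at least four. Such a cycle would therefore lie in the clique $K$, which is impossible.

(i) By Observation~\ref{basic}(ii) and Lemma~\ref{compress}, we may assume that $\kappa$ is given by a bilinear map $T\colon A\times B\to F^{\dim A+\dim B}$. Applying Lemma~\ref{compress} to the exterior product gives a bilinear map $S\colon A\times A\to F^{2\dim A}$ which vanishes exactly on linearly dependent pairs. In particular $S(a',a)=-S(a,a')$. The rule
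$$
(a,b,z)(a',b',z')=\bigl(a+a',\,b+b',\,z+z'+(T(a,b'),S(a,a'))\bigr)
$$
makes $A\times B\times Z'$ a group of class $2$ and exponent $3$. The two elements commute if and only if $S(a,a')=0$ and $T(a,b')=T(a',b)$. This holds if $a=a'=0$. If $a\ne0$, it says that $a'=\lambda a$ and $b'-\lambda b\in\kappa(a)$ for some $\lambda\in F$, in agreement with (\ref{nbhd}).

(ii) Identify such a group $H$ with the vertex set. The centralizer of $(0,b,0)$ is $H_b=A_b\times B\times Z'$. As $\kappa$ is proper, these subgroups intersect in $K$, so $K$ is a subgroup. By (\ref{nbhd}), the centralizer of an element outside $K$ has order $3|\kappa(a)||Z'|<|K|$, whereas the centralizer of an element of $K$ contains $K$. Hence $K$ is normal.

For a subspace $C$ of $B$, the set $\kappa^{-1}(C)\times B\times Z'$ consists of the elements which lie in $H_b$ precisely for $b\in C$. It is therefore a union of cosets of $K$, and the number of these cosets is $|\kappa^{-1}(C)|$. Matching $\kappa^{-1}(C)$ with them for each $C$ gives a bijection $A\to H/K$ which maps every $A_b$ onto $H_b/K$.
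\end{proof}

\section{Recognition}

We now construct, from a graph $\Gamma$, a pattern which is equivalent to a bilinear one if $\Gamma$ is $3$-colorable, and is not even group-like otherwise. Subsection $3.1$ rewrites $3$-colorability as a system of conditions on at most $m^2$ unknown vectors in $F^m$. Subsection $3.2$ stores such a system in a pattern of dimension $O(m)$. Subsection $3.3$ compares solutions of the system with realizations of the pattern, and Subsection $3.4$ derives the lower bound.

\subsection{Coloring systems}

Put $r=48$ and $[m]=\{1,\ldots,m\}$. We regard $y\in F^m$ as a function on $[m]$, with support $\supp y$. A permutation $\sigma$ of $[m]$ gives the linear map $(\sigma y)(k)=y(\sigma(k))$.

\begin{definition}
A {\em coloring system of width $m$} consists of the following.

(i) A bipartite graph without isolated vertices, with parts $U_1,U_2$, such that $U=U_1\cup U_2$ has at most $m^2-r$ elements. Edges are written $uv$ with $u\in U_1$ and $v\in U_2$.

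(ii) A partition of the edges into {\em classes} $1,\ldots,r$, each a possibly empty matching, and a permutation $\sigma_\tau$ of $[m]$ for each class $\tau$.

(iii) A vector $\epsilon_{uv}\in\{0,1\}^m\subseteq F^m$ for each edge $uv$.

A {\em solution} is a family $f=(f_u)_{u\in U}$ of vectors in $F^m$ such that
\begin{equation}\label{solution}
\supp(f_u-\sigma_\tau f_v)=\supp\epsilon_{uv}\qquad\text{for every $\tau$ and every edge $uv$ of class $\tau$.}
\end{equation}
\end{definition}

We use the rearrangeability of the Bene\v s network in the following form.

\begin{lemma}[{\cite{Ben,Wak}}]\label{benes}
Let $\e_0,\ldots,\e_{h-1}$ be the standard basis of $\mathbb F_2^h$, and put $j_t=\min\{t-1,2h-1-t\}$ for $1\le t\le2h-1$. Every permutation of $\mathbb F_2^h$ is a composite $\pi_{2h-1}\cdots\pi_1$ of permutations such that $\pi_t(d)\in\{d,d+\e_{j_t}\}$ for all $d$ and $t$. Such a factorization can be found in time $2^{O(h)}$.
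\end{lemma}

\begin{prop}\label{system}
Let $\Gamma$ be a graph with $q$ edges and no isolated vertices, where $q$ is sufficiently large. One can construct in polynomial time a coloring system of width $\Theta((q\log q)^{1/3})$ which has a solution if and only if $\Gamma$ is $3$-colorable.
\end{prop}
\begin{proof}
After adding fewer than $q$ disjoint edges, we may assume that $2q=2^h$. Identify the set $D$ of incident vertex--edge pairs with $\mathbb F_2^h$. Let $\alpha$ interchange the two pairs of each edge, and let $\beta$ permute the pairs at each vertex in a single cycle. Then $\Gamma$ is $3$-colorable if and only if there is a map $g\colon D\to F$ with
\begin{equation}\label{darts}
g(\alpha(d))\ne g(d)\quad\text{and}\quad g(\beta(d))=g(d)\qquad(d\in D).
\end{equation}

{\em Step 1. Routing.} For each $\gamma\in\{\alpha,\beta\}$, write $\gamma=\pi^\gamma_{2h-1}\cdots\pi^\gamma_1$ as in Lemma~\ref{benes}, and take copies $D^\gamma_0,\ldots,D^\gamma_{2h-1}$ of $D$, called layers. The four layers with index $0$ or $2h-1$ are identified with $D$ itself. Elements of layers are called cells. From the cell $d$ of $D^\gamma_{t-1}$, draw a {\em straight} link to the cell $d$ of $D^\gamma_t$ and a {\em cross} link to the cell $d+\e_{j_t}$ of $D^\gamma_t$. The link which ends at $\pi^\gamma_t(d)$ is labeled {\em unequal} if $(\gamma,t)=(\alpha,2h-1)$, and {\em equal} otherwise. The other link is labeled {\em free}, and imposes no condition. A map $g\colon D\to F$ extends to an $F$-valued map on all cells obeying the labels if and only if it satisfies (\ref{darts}).

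{\em Step 2. Rows and bundles.} Let $m=2^s$ be the least power of $2$ with $m^3\ge24h2^h$. Then $m=\Theta((q\log q)^{1/3})$, and for large $q$ we have $2\le s\le h$ and $m^2\ge2r$. Identify $[m]$ with $\mathbb F_2^s$, and write $d=(d',d'')$, where $d'$ consists of the first $s$ coordinates. A {\em row} is the set of the $m$ cells of a layer with a given $d''$. Let $\rho$ be the linear map of $\mathbb F_2^s$ with $\rho(\e_j)=\e_{j-1}$, the indices being read modulo $s$. Put $j_0=0$, and give the cell $d$ of $D^\gamma_t$ the {\em position} $\rho^{j_t}(d')$ in its row. As $j_0=j_{2h-1}$, this respects the identification of layers.

For given $\gamma$ and $t$, the straight links from a row of $D^\gamma_{t-1}$ to $D_t^\gamma$ form one {\em bundle}, and the cross links form another. The links of a bundle all end in one row, different from the starting row. They join position $k$ to position
$$
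\sigma(k)=\rho^{\,j_t-j_{t-1}}(k)+\eta\e_0,
$$
where $\eta=1$ for a cross bundle with $j_t<s$, and $\eta=0$ otherwise. Since $|j_t-j_{t-1}|\le1$, the permutation $\sigma$ belongs to a fixed set of six permutations, which includes the identity. There are at most $4h2^h/m$ rows and $8h2^h/m$ bundles, and each row is an end of at most eight bundles.

{\em Step 3. The system.} Let $U_1$ be the set of rows and $U_2$ the set of bundles. Then $|U|\le12h2^h/m\le m^2/2\le m^2-r$. For a bundle $v$ from $u$ to $u'$ with permutation $\sigma$, take an edge $uv$ carrying $\sigma$ and an edge $u'v$ carrying the identity. By K\H onig's theorem, the edges of this bipartite graph split into eight matchings, which can be found in polynomial time. Splitting each matching according to the permutation carried gives the $48$ classes.

For the link of $v$ from position $k$ to position $\sigma(k)$, put
$$
\bigl(\epsilon_{uv}(k),\ \epsilon_{u'v}(\sigma(k))\bigr)=(0,0),\quad(0,1)\quad\text{or}\quad(1,1),
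$$
according as its label is equal, unequal or free. In (\ref{solution}) the entry $f_v(\sigma(k))$ is compared only with $f_u(k)$ and $f_{u'}(\sigma(k))$. Since $|F|=3$, a suitable value for this entry exists exactly when $f_u(k)$ and $f_{u'}(\sigma(k))$ obey the label. The result follows from Step 1.
\end{proof}

\subsection{The pattern of a system}

In this subsection and the next we fix a coloring system of width $m$. Let $L=L_1\oplus L_2\oplus L_3$, where each $L_i$ is a copy of $F^{2m}$ with basis $\e_1,\ldots,\e_{2m}$. For $(s,t)\in[m]^2$ put
$$
c(s,t)=(\e_s,\e_t,\e_{s+t})\in L.
$$
No two of these vectors are proportional. The next lemma will allow one bilinear map, on spaces of dimension $O(m)$, to single out up to $m^2$ lines.

\begin{lemma}\label{rank}
If $\sum_{s,t}\gamma_{st}\,c(s,t)\otimes c(s,t)\in L\otimes L$ has rank at most one, then at most one coefficient $\gamma_{st}$ is nonzero.
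\end{lemma}
\begin{proof}
The component in each $L_i\otimes L_j$ is a matrix of rank at most one. In $L_1\otimes L_2$ this matrix is $(\gamma_{st})$, so its support is a product $I\times J$, which we may assume nonempty. In $L_1\otimes L_3$, the row $s\in I$ has support $s+J$. The nonzero rows of a matrix of rank one have the same support, and distinct translates of a finite nonempty set of integers are distinct. So $|I|=1$. The component in $L_2\otimes L_3$ gives $|J|=1$ in the same way.
\end{proof}

Regard the elements of $U$, and $r$ further symbols $*_1,\ldots,*_r$, as distinct elements of $[m]^2$. Let $X=L^{r+1}$, with elements $x=(x^0,\ldots,x^r)$, and let $\omega(x)$ be the sum of the coordinates of the $L_1$-component of $x^0$. The {\em name} of $u\in U$ is the vector $\nu_u\in X$ with $\nu_u^0=c(u)$ and, for $1\le\tau\le r$,
$$
\nu_u^\tau=
\begin{cases}
c(v),&\text{if $u$ is joined to $v$ by an edge of class $\tau$,}\\
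c(*_\tau),&\text{if $u$ lies on no edge of class $\tau$.}
\end{cases}
$$
Then $\omega(\nu_u)=1$, and the $r+1$ components of $\nu_u$ are distinct. Put
$$
Y=F^m,\qquad V=X\oplus Y,\qquad A=V\oplus V,
$$
and write elements of $A$ as $a=(a_1,a_2)=(x_1,y_1,x_2,y_2)$. We have
$$
A=W_0\oplus W_1\oplus W_2\oplus W_3,
$$
where $W_0$ is the sum of the two copies of $Y$ and, for $i\in\{1,2,3\}$, $W_i$ is the sum of all copies of $L_i$. For $i\in\{1,2,3\}$, let $M_i$ be the sum of the three spaces $W_j$ with $j\ne i$.

For $1\le\tau\le r$, define $\delta_\tau\colon X\times X\to Y$ as follows. If $uv$ is an edge of class $\tau$ and $\lambda=\pm1$, then $\delta_\tau(\lambda\nu_u,\lambda\nu_v)=\lambda\epsilon_{uv}$. All other values are $0$. For $1\le \tau\le r$ and $k\in[m]$, put
\begin{align*}
Q_0&=\{a\in A\mid\omega(x_1)=0\},\\
Q_\tau&=\{a\in A\mid x_1^\tau=x_2^0,\ x_2^\tau=x_1^0,\ \omega(x_1)=\omega(x_2)\},\\
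E_{\tau,k}&=\{a\in Q_\tau\mid(y_1-\sigma_\tau y_2+\delta_\tau(x_1,x_2))(k)=0\},\\
E'_{\tau,k}&=\{a\in Q_\tau\mid(y_1-\sigma_\tau y_2)(k)=0\}.
\end{align*}
The sets $Q_0$, $Q_\tau$ and $E'_{\tau,k}$ are subspaces. The set $E_{\tau,k}$ need not be one, but it contains $0$, is closed under negation, and has size $|Q_\tau|/3=|E'_{\tau,k}|$.

We use three kinds of pattern on $A$.

(P1) For a set $S\subseteq A$ with $0\in S=-S$, the pattern $\chi_S$ has values in $F$. It takes the value $F$ on $S$ and $0$ elsewhere. The set $S$ is a block.

(P2) For $i\in\{1,2,3\}$, the pattern $\phi_i$ has values in the dual space $M_i^*$. If $a\in M_i$, then $\phi_i(a)$ is the annihilator of $a$; otherwise $\phi_i(a)=0$. Every hyperplane of $M_i$ is a block.

(P3) For $i\in\{1,2\}$ and any family $f=(f_u)_{u\in U}$ in $Y$, the pattern $\psi_i^f$ has values in $L$, and
$$
\psi_i^f(a)=
\begin{cases}
L,&\text{if }a_i=0,\\
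\gen{c(u)},&\text{if }a_i=\pm(\nu_u,f_u)\text{ with }u\in U_i,\\
0,&\text{otherwise.}
\end{cases}
$$
We write $\psi_i^0$ when every $f_u$ is zero. For $u\in U_i$, the set
$$
S_u=\{a\in A\mid a_i\in\gen{(\nu_u,0)}\}
$$
is the block of $\psi_i^0$ belonging to $c(u)$.

\begin{definition}\label{kappa}
The {\em pattern of the system} is
$$
\kappa=\phi_1\oplus\phi_2\oplus\phi_3\oplus\psi_1^0\oplus\psi_2^0\oplus\bigoplus_{\tau=0}^r\chi_{Q_\tau}\oplus\bigoplus_{\tau=1}^r\bigoplus_{k=1}^m\chi_{E_{\tau,k}}.
$$
For a family $f$, the pattern $\kappa^f$ is obtained by replacing each $\psi_i^0$ with $\psi_i^f$ and each $E_{\tau,k}$ with $E'_{\tau,k}$.
\end{definition}

\begin{ob}\label{size}
We have $\dim A=590m$, and $\kappa$ has values in a space $B$ of dimension $O(m)$. The table of $\kappa$ can be computed from the system in time $2^{O(m)}$, without knowing any solution. The pattern $\kappa$ is proper, because for $a\ne0$ each of the three spaces $\phi_i(a)$ is a proper subspace of $M_i^*$.
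\end{ob}

\begin{lemma}\label{bilinear}
For every family $f$, the pattern $\kappa^f$ is bilinear.
\end{lemma}
\begin{proof}
It suffices to consider each summand. For a subspace $S$, the pattern $\chi_S$ is given by $T(a,b)=ba+S\in A/S$. For $\phi_i$, write $a=a'+a''$ with $a'\in M_i$ and $a''\in W_i$, and take $T(a,b)=(b(a'),a''\otimes b)$.

For $\psi_i^f$, let $T(a,b)$ be the image of $a_i\otimes b$ in the quotient of $V\otimes L$ by the span of the tensors $(\nu_u,f_u)\otimes c(u)$ with $u\in U_i$. Clearly $T(a,b)=0$ when $b\in\psi_i^f(a)$. Conversely, suppose that
$$
0\ne a_i\otimes b=\sum_{u\in U_i}\gamma_u\,(\nu_u,f_u)\otimes c(u).
$$
Applying $(x,y)\mapsto x^0$ to the first factor shows that $\sum_u\gamma_u\,c(u)\otimes c(u)$ has rank at most one. By Lemma~\ref{rank}, only one $\gamma_u$ is nonzero. So $a_i=\pm(\nu_u,f_u)$ and $b=\pm c(u)$ for this $u$, as required.
\end{proof}

\subsection{Solutions and group structures}

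The pattern $\kappa^f$ is built from $f$. The first proposition shows that, when $f$ is a solution, its equivalence class does not depend on $f$.

\begin{prop}\label{complete}
If $f$ is a solution, then $\kappa$ is equivalent to $\kappa^f$.
\end{prop}
\begin{proof}
A {\em fiber} is the set of all $a\in A$ with given $(x_1,x_2)$. On each fiber we construct a permutation $\pi$ with $\kappa^f(\pi(a))=\kappa(a)$. The summands $\chi_{Q_\tau}$ are constant on fibers, and may be ignored. If a fiber is not contained in $Q_\tau$, then it misses all the sets $E_{\tau,k}$ and $E'_{\tau,k}$.

Say that $x_i$ is {\em named} if $x_i=\lambda\nu_u$ with $u\in U_i$ and $\lambda=\pm1$, and in that case put $g_i=\lambda f_u$. The following facts hold on the fiber.

(a) If $x_i=\lambda\nu_u$ is named, then $\psi_i^0$ equals $\gen{c(u)}$ where $y_i=0$, and $\psi_i^f$ equals $\gen{c(u)}$ where $y_i=g_i$. Elsewhere they vanish.

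(b) If $x_i$ is not named, then $\psi_i^0$ and $\psi_i^f$ agree and depend only on $y_i$. If also $x_i\neq0$, then both vanish.

(c) If some $x_i$ is named, then $\phi_1,\phi_2,\phi_3$ vanish, since a name has nonzero components in $W_1$, $W_2$ and $W_3$. Moreover, the fiber lies in $Q_\tau$ for at most one $\tau\ge1$, since this requires $x_i^\tau=x_{3-i}^0$ and the components of a name are distinct. If there is such a $\tau$, then $x_{3-i}\ne0$.

{\em Case 1. Neither $x_1$ nor $x_2$ is named.} Then $\delta_\tau(x_1,x_2)=0$ for all $\tau$, and by (b) we may take the identity for $\pi$.

{\em Case 2. Some $x_i$ is named, and the fiber lies in no $Q_\tau$ with $\tau\ge1$.} Let $\pi$ add $g_i$ to $y_i$ if $x_i$ is named, and fix $y_i$ otherwise. By (a)--(c), it has the required property.

{\em Case 3. Exactly one $x_i$ is named, and the fiber lies in $Q_\tau$ with $\tau\ge1$.} One of $g_1,g_2$ has been defined; define the other by $g_1=\sigma_\tau g_2$. Let $\pi$ add $(g_1,g_2)$ to $(y_1,y_2)$. It preserves $y_1-\sigma_\tau y_2$, and $\delta_\tau(x_1,x_2)=0$. Thus $a\in E_{\tau,k}$ if and only if $\pi(a)\in E'_{\tau,k}$. The other summands are covered by (a)--(c).

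{\em Case 4. Both $x_1$ and $x_2$ are named, and the fiber lies in $Q_\tau$ with $\tau\ge1$.} The equations of $Q_\tau$ give $(x_1,x_2)=(\lambda\nu_u,\lambda\nu_v)$, where $\lambda=\pm1$ and $uv$ is an edge of class $\tau$. By (\ref{solution}), there is an invertible diagonal matrix $J$ with $J\epsilon_{uv}=f_u-\sigma_\tau f_v$. Let $\pi$ send $(y_1,y_2)$ to
$$
(y_1',y_2')=(Jy_1+g_1,\ \sigma_\tau^{-1}J\sigma_\tau y_2+g_2).
$$
Then $y_i'=g_i$ if and only if $y_i=0$, and
$$
y_1'-\sigma_\tau y_2'=J(y_1-\sigma_\tau y_2+\lambda\epsilon_{uv}).
$$
So $a\in E_{\tau,k}$ if and only if $\pi(a)\in E'_{\tau,k}$, and (a) and (c) cover the other summands.
\end{proof}

\begin{prop}\label{sound}
If $\kappa$ is group-like, then the system has a solution.
\end{prop}
\begin{proof}
Let $\circ$ be a group operation on $A$ for which all blocks of $\kappa$, and hence all blocks of its summands, are subgroups. In this proof ``subgroup'' refers to $\circ$, and ``subspace'' refers to $+$.

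{\em Claim 1. Every subspace of $W_j$ is a subgroup, $(W_j,\circ)$ is an elementary abelian $3$-group, and $(A,\circ)$ is the direct product of $W_0,\ldots,W_3$.}

By (P2) the hyperplanes of $M_i$ are subgroups, and so are their intersections, which are all the proper subspaces of $M_i$. In particular $0$ is the identity, and the other elements of $M_i$ have order $3$. Any two elements of $M_i$ lie in a subspace of dimension $2$, which is a group of order $9$. Hence $M_i$ is an elementary abelian subgroup. Any two of the $W_j$ lie in a common $M_i$, so they commute elementwise.

If subspaces $S$, $S'$ and $S+S'$ are all subgroups, then $S\circ S'=S+S'$, as both sets have size $|S||S'|/|S\cap S'|$. Thus each $M_i$ is the product of the three $W_j$ which it contains, and $A=M_1\circ M_2$. Since $|A|=\prod_j|W_j|$, the claim follows.

{\em Claim 2. There is an isomorphism $\theta\colon(A,+)\to(A,\circ)$ which maps every subspace of every $W_j$ onto itself.}

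The groups $(W_j,+)$ and $(W_j,\circ)$ are $F$-spaces of the same dimension, which is at least $3$. Each subspace of the first is a subspace of the second, so by counting they have the same subspaces. By the fundamental theorem of projective geometry \cite[Chapter II]{Art}, an isomorphism between the subspace lattices of two spaces of dimension at least $3$ is induced by a semilinear bijection. Apply this to the identity map of the lattice for each $j$, and take the product of the four bijections. This proves Claim 2.

Call a subspace $S$ {\em graded} if it is the sum of the spaces $S\cap W_j$. In that case $\theta(S)$ is the subgroup generated by the sets $S\cap W_j$, so it lies in every subgroup containing these sets. The subspaces $Q_0,\ldots,Q_r$ and $E'_{\tau,k}$ are graded, since they are defined by linear equations each involving coordinates of just one $W_j$. Also $E'_{\tau,k}\cap W_j=E_{\tau,k}\cap W_j$, because $\delta_\tau(x_1,x_2)=0$ for $a\in W_j$. The sets $Q_\tau$ and $E_{\tau,k}$ are subgroups by (P1). Comparing sizes, we get
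\begin{equation}\label{theta}
\theta(Q_0)=Q_0,\qquad\theta(Q_\tau)=Q_\tau,\qquad\theta(E'_{\tau,k})=E_{\tau,k}.
\end{equation}

For $u\in U_1$, the subgroup $S_u$ contains the graded subspace $0\oplus V$. Hence $\theta^{-1}(S_u)$ is a subspace of size $3|V|$ containing $0\oplus V$. It therefore equals $\ell_u\oplus V$ for a line $\ell_u$ of $V$. Likewise, for $v\in U_2$ we have $\theta^{-1}(S_v)=V\oplus\ell_v$ for a line $\ell_v$.

Let $uv$ be an edge of class $\tau$, and put
$$
I=S_u\cap S_v\cap Q_\tau=\{\lambda(\nu_u,0,\nu_v,0)\mid\lambda\in F\}.
$$
Then $I\nsubseteq Q_0$, and $I\subseteq E_{\tau,k}$ if and only if $\epsilon_{uv}(k)=0$. By (\ref{theta}), $\theta^{-1}(I)=(\ell_u\oplus\ell_v)\cap Q_\tau$ is a line not contained in $Q_0$. So it is spanned by a vector $(x_1,y_1,x_2,y_2)$ with $\omega(x_1)=1$, and the last equation of $Q_\tau$ gives $\omega(x_2)=1$.

Every $w\in U$ lies on an edge. Hence $\ell_w$ contains a vector $(x,y)$ with $\omega(x)=1$, and this vector is unique. Define $f_w=y$. For the edge above we then have $y_1=f_u$ and $y_2=f_v$. By (\ref{theta}),
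$$
(f_u-\sigma_\tau f_v)(k)=0\iff\theta^{-1}(I)\subseteq E'_{\tau,k}\iff I\subseteq E_{\tau,k}\iff\epsilon_{uv}(k)=0.
$$
Thus $f$ is a solution.
\end{proof}

\subsection{Lower bound}

We first record the reduction, which uses no hypothesis from complexity theory.

\begin{thm}\label{reduction}
Let $\Gamma$ be a graph with $q$ edges and no isolated vertices, where $q$ is sufficiently large. In time $2^{O((q\log q)^{1/3})}$ one can construct a digraph $\DPow$, graphs $\Pow$ and $\Enh$, and a chordal graph $\Com$, each with $2^{\Theta((q\log q)^{1/3})}$ vertices, such that the following are equivalent.

{\rm(i)} $\Gamma$ is $3$-colorable.

{\rm(ii)} $\DPow$ is the power digraph of a group.

{\rm(iii)} $\Pow$ is the power graph of a group.

{\rm(iv)} $\Enh$ is the enhanced power graph of a group.

{\rm(v)} $\Com$ is the commuting graph of a group.

\noindent When they hold, the group can be chosen metabelian of exponent $6$ in {\rm(ii)--(iv)}, and of class $2$ and exponent $3$ in {\rm(v)}.
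\end{thm}
\begin{proof}
Take the system of Proposition~\ref{system} and its pattern $\kappa$. Let $\DPow$, $\Pow$ and $\Enh$ be the three structures of $\Delta(\kappa)$, and let $\Com=\Com(\kappa)$, which is chordal by Proposition~\ref{commuting}. Observation~\ref{size} gives the running time and the numbers of vertices.

If (i) holds, the system has a solution $f$. By Proposition~\ref{complete} and Lemma~\ref{bilinear}, $\kappa$ is equivalent to a bilinear pattern. Propositions~\ref{power}(i) and~\ref{commuting}(i) then give (ii)--(v), with groups of the stated kinds. If one of (ii)--(v) holds, then $\kappa$ is group-like by Proposition~\ref{power}(ii) or~\ref{commuting}(ii). By Proposition~\ref{sound} the system has a solution, and (i) follows.
\end{proof}

The next statement is a standard consequence of the sparsification lemma.

\begin{lemma}[{\cite{IPZ}; see also \cite[Chapter 14]{CFK}}]\label{eth}
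Assume ETH. Then there is $\delta>0$ such that the $3$-colorability of graphs with $q$ edges and no isolated vertices cannot be decided in time $O(2^{\delta q})$.
\end{lemma}

\begin{thm}\label{main}
Assume ETH. There is a constant $c>0$ such that no algorithm with running time
$$
O\bigl(2^{\,c\log^3n/\log\log n}\bigr)
$$
on inputs with $n$ vertices recognizes the power digraphs, the power graphs, the enhanced power graphs or the commuting graphs of finite groups. Moreover, the following hold.

{\rm(i)} In the first three problems, the class of all groups may be replaced by any class containing the metabelian groups of exponent $6$.

{\rm(ii)} In the last problem, the input may be required to be chordal, and the class of all groups may be replaced by any class containing the groups of nilpotency class $2$ and exponent $3$.
\end{thm}
\begin{proof}
If $n$ is the number of vertices of one of the structures in Theorem~\ref{reduction}, then $\log^3n=\Theta(q\log q)$ and $\log\log n=\Theta(\log q)$. So $\log^3n/\log\log n\le Cq$ for an absolute constant $C$. Put $c=\delta/C$, with $\delta$ as in Lemma~\ref{eth}. An algorithm with the stated running time, for any of the problems mentioned, would decide $3$-colorability in time $2^{O((q\log q)^{1/3})}+O(2^{\delta q})=O(2^{\delta q})$. This contradicts Lemma~\ref{eth}.
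\end{proof}

Chordal graphs are perfect. So, under ETH, part (ii) gives a negative answer to \cite[Question 3]{ACMM} for perfect graphs and for chordal graphs, and disproves the conjecture made there for chordal graphs. It does not decide the case of cographs. We conclude with three consequences.

\begin{cor}
Consider any one of the four recognition problems.

{\rm(i)} Under ETH, the least real number $\alpha$ for which the problem can be solved in time $2^{O(\log^\alpha n)}$ is $3$. The problem lies in {\rm NP}, but it is neither in {\rm P} nor {\rm NP}-complete.

{\rm(ii)} Under ETH, the bound of Theorem~\ref{main} also holds for the following task: given an input which is promised to come from a group, find a group operation on its vertices which realizes it.

{\rm(iii)} If the problem lies in {\rm coNP}, then graphs with $q$ edges and no isolated vertices which are not $3$-colorable have certificates of this fact that can be verified in time $2^{O((q\log q)^{1/3})}$.
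\end{cor}
\begin{proof}
(i) The multiplication tables of all groups of order $n$, up to isomorphism, can be listed in time $2^{O(\log^3n)}$ \cite{ACMM}, and isomorphism of graphs or digraphs can be tested within the same bound \cite{Bab,Hel}. So $\alpha=3$ is attained, and Theorem~\ref{main} excludes smaller values. A multiplication table on the vertex set is a certificate for membership in NP. If the problem were NP-complete, then $3$-SAT would have a quasipolynomial algorithm, contrary to ETH.

(ii) Run an algorithm for this task on an arbitrary input, stop it when its time bound is reached, and check its output in polynomial time. This solves the recognition problem.

(iii) The verifier constructs the corresponding structure of Theorem~\ref{reduction} and checks a certificate that it does not come from a group.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC} G. Aalipour, S. Akbari, P.J. Cameron, R. Nikandish and F. Shaveisi, On the structure of the power graph and the enhanced power graph of a group, Electron. J. Combin. 24 (2017), P3.16.

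\bibitem{AKC} J. Abawajy, A. Kelarev and M. Chowdhury, Power graphs: A survey, Electron. J. Graph Theory Appl. 1 (2013), 125--147.

\bibitem{Art} E. Artin, Geometric Algebra, Interscience, New York, 1957.

\bibitem{AC} V. Arvind and P.J. Cameron, Recognizing the commuting graph of a finite group, arXiv:2206.01059.

\bibitem{ACMM} V. Arvind, P.J. Cameron, X. Ma and N.V. Maslova, Aspects of the commuting graph, J. Algebra (2025); arXiv:2305.07301.

\bibitem{Bab} L. Babai, Graph isomorphism in quasipolynomial time, in: Proc. 48th ACM Symposium on Theory of Computing, 2016, pp. 684--697.

\bibitem{Baer} R. Baer, Groups with abelian central quotient group, Trans. Amer. Math. Soc. 44 (1938), 357--386.

\bibitem{Ben} V.E. Bene\v s, Mathematical Theory of Connecting Networks and Telephone Traffic, Academic Press, New York, 1965.

\bibitem{BF} R. Brauer and K.A. Fowler, On groups of even order, Ann. of Math. 62 (1955), 565--583.

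\bibitem{BP} D. Bubboloni and N. Pinzauti, Critical classes of power graphs and reconstruction of directed power graphs, J. Group Theory 28 (2025).

\bibitem{Cam10} P.J. Cameron, The power graph of a finite group, II, J. Group Theory 13 (2010), 779--783.

\bibitem{Cam22} P.J. Cameron, Graphs defined on groups, Int. J. Group Theory 11 (2022), 53--107.

\bibitem{CGS} I. Chakrabarty, S. Ghosh and M.K. Sen, Undirected power graphs of semigroups, Semigroup Forum 78 (2009), 410--426.

\bibitem{CY} T.H. Chan and R.W. Yeung, On a relation between information inequalities and group theory, IEEE Trans. Inform. Theory 48 (2002), 1992--1995.

\bibitem{CFK} M. Cygan, F.V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh, Parameterized Algorithms, Springer, Cham, 2015.

\bibitem{DDG} B. Das, D. Dey and J. Ghosh, On the complexity of problems on graphs defined on groups, arXiv:2507.05860.

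\bibitem{DGK} B. Das, J. Ghosh and A. Kumar, The isomorphism problem of power graphs and a question of Cameron, in: FSTTCS 2024, LIPIcs 323, pp. 20:1--20:23.

\bibitem{FMW} M. Feng, X. Ma and K. Wang, On the power graph of a finite group, arXiv preprint, 2014; published as: The structure and metric dimension of the power graph of a finite group, European J. Combin. 43 (2015), 82--97.

\bibitem{GK} M. Giudici and B. Kuzma, Realizability problem for commuting graphs, J. Aust. Math. Soc. 101 (2016), 335--355.

\bibitem{Hel} H.A. Helfgott, J. Bajpai and D. Dona, Graph isomorphisms in quasi-polynomial time, arXiv:1710.04574.

\bibitem{IP} R. Impagliazzo and R. Paturi, On the complexity of $k$-SAT, J. Comput. System Sci. 62 (2001), 367--375.

\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane, Which problems have strongly exponential complexity?, J. Comput. System Sci. 63 (2001), 512--530.

\bibitem{KQ} A.V. Kelarev and S.J. Quinn, A combinatorial property and power graphs of groups, in: Contributions to General Algebra 12, Heyn, Klagenfurt, 2000, pp. 229--235.

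\bibitem{KY} L. K\"uhne and G. Yashfe, On entropic and almost multilinear representability of matroids, arXiv:2206.03465.

\bibitem{PS} A. Polishchuk and D.A. Spielman, Nearly-linear size holographic proofs, in: Proc. 26th ACM Symposium on Theory of Computing, 1994, pp. 194--203.

\bibitem{Wak} A. Waksman, A permutation network, J. Assoc. Comput. Mach. 15 (1968), 159--163.

\end{thebibliography}
\end{document}
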